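# Thermal conductivity of superfluid ³He-B in aerogel for arbitrary scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the heat transport equation for the BW phase of ³He in aerogel, with all vertex corrections, for non-magnetic scatterers of any strength and shape. We derive sharp bounds on the residual thermal conductivity in terms of the residual density of states.

---

Quasiparticles of ³He in high-porosity aerogel scatter from silica strands about 3 nm thick, so ten or more partial waves take part. Sharma and Sauls [1] calculated the thermal conductivity of the superfluid for s-wave scattering in the Born and unitary limits, following Graf et al. [2] and omitting vertex corrections. These corrections do not vanish for p-wave pairing [3]. For point scatterers they have since been included in the ABM phase, where they amount to a few percent [4], and in the spin Nernst effect [5]. Impurities of finite size have been treated numerically for chiral states [6]. Here we solve the BW phase for an arbitrary scattering matrix. At every temperature the transport equation reduces to four real linear equations, Eq. (19). For spherical centres with any set of phase shifts the solution is the closed form (22).

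The simplest consequences concern the gapless state. Let $N(0)=\nu N_f$, with $0<\nu<1$, be the residual density of states. Let $\kappa_0$ be the term in $\kappa$ linear in $T$, and $\kappa_n$ the normal-state conductivity in the same aerogel. We show that, for all scatterers,

$$
\frac{\kappa_0}{T}=\frac{\pi^2}{9}\,\frac{N_fv_f^2}{\Delta}\,\frac{\nu^2\sqrt{1-\nu^2}}{\Lambda},\qquad \nu^2\le\Lambda\le2-\nu^2, \tag{1}
$$

$$
\frac{\nu^4}{2-\nu^2}\;\le\;\frac{\kappa_0}{\kappa_n}\;\le\;\frac{\nu^2}{\nu^2+\rho\,(1-\nu^2)} . \tag{2}
$$

Here $\rho=\int d\sigma\,(1-x^2)/\int d\sigma\,(1-x)$, where $x$ is the cosine of the normal-state scattering angle, so that $\rho=2/3$ for isotropic scattering. All four bounds are sharp. The approximation of Ref. [1] corresponds to $\Lambda=1$. We set $\hbar=k_B=1$, and $N_f$ refers to one spin.

We work in the homogeneous scattering model [7]. Independent centres of density $n_s$, small compared with the coherence length, are treated by the self-consistent T-matrix method, and our results are exact within this theory. Each centre has finite range and is spin independent and time-reversal invariant. The ensemble of centres is invariant under rotations and inversion. We neglect inelastic collisions, which dominate only above a crossover temperature higher than $T_c$ [1,8].

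A centre is described by its normal-state scattering matrix $S=(1-iK)/(1+iK)$, a unitary operator on spinor functions of the direction $\hat p$. For an operator with kernel $A(\hat p,\hat p')$ relative to the measure $d\Omega/4\pi$, define

$$
\mathcal K[A](\hat p)=\frac{n_s}{\pi N_f}\,\overline{A(\hat p,\hat p)},\qquad
\langle A\rangle=\frac{n_s}{2\pi N_f}\,\overline{\mathrm{tr}\,A},\qquad \|A\|^2=\langle AA^\dagger\rangle , \tag{3}
$$

where the bar is the ensemble average. With the helicity $\eta=\boldsymbol\sigma\cdot\hat p$, introduce the unitary operator

$$
W=S\eta S^\dagger\eta\equiv e^{2i\psi},\qquad s=\sin\psi,\quad c=\cos\psi . \tag{4}
$$

Since $\eta W\eta=W^\dagger$, its spectrum is symmetric under $\psi\to-\psi$. Rotation and inversion symmetry give $\mathcal K[F(W)]=\langle F\rangle$ for functions with $F(1)=0$. From $4s^2=(S\eta S^\dagger-\eta)^2$ we obtain $\langle s^2\rangle=n_sv_f\int d\sigma\,(1-x)=v_f/\ell$, where $\ell$ is the transport mean free path. In the normal state $\kappa_n=(2\pi^2/9)N_fv_f\ell\,T$.

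The excitation spectrum of the superfluid is determined by $W$ alone. In the Nambu basis of particles and time-reversed holes, and after a spin rotation, the BW Hamiltonian is $\xi\tau_3+\Delta X$ with $X=\eta\tau_1$. A centre has the scattering matrix $\hat S=\mathrm{diag}(S,S^\dagger)$. Write the retarded propagator as

$$
\frac i\pi\int d\xi\,G=g+fX=B^2,\qquad B=e^{\theta X/2},\quad g=\cosh\theta,\quad f=\sinh\theta .
$$

The density of states is $N_f\,\mathrm{Re}\,g$, and the self-energy is $\Sigma=\mathcal K[\hat t\,]$ with $\hat t=K\tau_3(1+iB^2K\tau_3)^{-1}$.

Let $\tilde t=B\hat tB$, $\tilde S=1-2i\tilde t$ and $a=\tanh(\theta/2)$. Because $B^{\pm1}\propto1\pm aX$, the relation $y=\tilde Sy_0$ reads $(1-aX)(y-y_0)=-iK\tau_3(1+aX)(y+y_0)$. This is the same as $y+aXy_0=\hat S(y_0+aXy)$. With $U=\hat SX$ and $m(u)=(u-a)/(1-au)$ we therefore have

$$
\tilde S=m(U)X=\begin{pmatrix}DS&R\eta\\ R'\eta&D'S^\dagger\end{pmatrix}, \tag{5}
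$$

$$
D=\frac{1-a^2}{1-a^2W},\qquad R=\frac{a(W-1)}{1-a^2W}=\frac{ifs}{c-igs}. \tag{6}
$$

A prime denotes the exchange $S\leftrightarrow S^\dagger$. We used $U^2=\mathrm{diag}(W,W')$, where $W'=S^\dagger W^\dagger S$ has the same spectrum as $W$. For a single centre the poles of $R$ are bound states at $\varepsilon=\pm\Delta\cos\psi$. These are known for spherical ions [9,10], and the construction parallels Beenakker's for Josephson junctions [11].

Dyson's equation gives

$$
BG^{-1}B=\varepsilon g-\Delta f+(\varepsilon f-\Delta g)X-\xi\tau_3-\mathcal K[\tilde t\,].
$$

The assumed form of $G$ is reproduced when this matrix is diagonal, $BG^{-1}B=\mathrm{diag}(E_+-\xi,\,E_-+\xi)$. The off-diagonal part of $\mathcal K[\tilde t\,]$ is $\frac i2\langle R\rangle X$, and the symmetry $\psi\to-\psi$ gives $\langle R\rangle=-fgI$. The self-consistency condition is thus

$$
\varepsilon+\frac i2\,gI=\Delta\,\frac gf,\qquad I=\Big\langle\frac{s^2}{c^2+g^2s^2}\Big\rangle . \tag{7}
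$$

This has the form of Shiba's equation for magnetic impurities [12], with a distribution of bound-state energies.

For $\varepsilon=i\omega$ put $\theta=-i\chi$, so that

$$
\omega\tan\chi=\Delta-\tfrac12I\sin\chi,\qquad I=\Big\langle\frac{s^2}{1-s^2\sin^2\chi}\Big\rangle . \tag{8}
$$

The left side increases with $\chi$ and the right side decreases, so there is one root in $(0,\pi/2)$. It fixes the retarded branch. Letting $\omega\to0$, the superfluid is gapless exactly when $\langle\tan^2\psi\rangle>2\Delta$, and then

$$
I\sin\chi_0=2\Delta,\qquad \nu=\cos\chi_0 . \tag{9}
$$

For s-wave scattering this is the known threshold [13]. The weak-coupling gap equation is $\ln(T/T_{c0})=2\pi T\sum_{\omega_n>0}(\sin\chi_n/\Delta-1/\omega_n)$. At $T=0$ we integrate by parts and insert $\omega(\chi)$ from Eq. (8). With $\Delta_0$ the gap of pure ³He, the result is

$$
\ln\frac{\Delta_0}{\Delta}=-\ln\tan\frac{\chi_0}2-\cos\chi_0+\frac1{2\Delta}\int_0^{\chi_0}I\cos^2\chi\,d\chi . \tag{10}
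$$

The thermal conductivity follows from the Kubo formula with the full ladder vertex, the diagrammatic counterpart of the quasiclassical transport equations of Refs. [2,4]:

$$
\kappa=\frac23N_fv_f\int d\varepsilon\,\frac{\varepsilon^2}{4T^2}\,\mathrm{sech}^2\frac{\varepsilon}{2T}\;L(\varepsilon),\qquad
L=\frac{v_f}{8\pi}\int\frac{d\Omega}{4\pi}\,\mathrm{Tr}\,[j_i\Phi_i], \tag{11}
$$

$$
\Phi_i=\int d\xi\,G\,J_i\,G^\dagger,\qquad J_i=j_i+\frac1\pi\,\mathcal K[\hat t\,\Phi_i\,\hat t^\dagger],\qquad j_i=\tau_3\hat p_i .
$$

Repeated vector indices are summed. Terms with two retarded propagators vanish on integration over $\xi$, because $B\tau_3B=\tau_3$ leaves only double poles. Energies with $\mathrm{Re}\,g=0$ carry no heat. At all other energies $|a|<1$, and with $\theta=\theta_1+i\theta_2$ we write

$$
k=\cosh\theta_1,\quad h=\sinh\theta_1,\quad \nu=\cos\theta_2,\quad \mu=\sin\theta_2,\quad \zeta=h-i\mu .
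$$

Then $g=k\nu+ih\mu$, $a=\zeta^*/(k+\nu)$ and $|f|^2=|\zeta|^2=k^2-\nu^2$. At $\varepsilon=0$ this $\nu$ is the residual density of states defined above.

Equation (11) can be brought to Boltzmann form at any strength of disorder, much as in Eschrig's parametrization by distribution functions [14]. Let $\gamma=\mathrm{diag}(\mathrm{Im}E_+,\mathrm{Im}E_-)$, and let a subscript $d$ denote the part diagonal in Nambu space. The optical theorem is $\hat t-\hat t^\dagger=-2i\nu\,\hat tBB^\dagger\hat t^\dagger$. Inserting it in the diagonal part of $B(G^{-1}-G^{-1\dagger})B^\dagger$ gives $\gamma=\mathcal K[\tilde t\tilde t^\dagger]_d$.

In the $\xi$ integral for $\Phi_i$, the particle–hole terms have both poles in the same half-plane and vanish. Hence $\Phi_i=4\pi\nu B\phi_iB^\dagger$, with $\phi_i$ diagonal and $4\nu\gamma\phi_i=(BJ_iB^\dagger)_d$. Since $(B\tau_3B^\dagger)_d=\nu\tau_3$, we obtain $4\gamma\phi_i-4\mathcal K[\tilde t\phi_i\tilde t^\dagger]_d=j_i$, or

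$$
\mathcal L\phi_i\equiv\mathcal K\big[\tfrac12\{\tilde S\tilde S^\dagger,\phi_i\}-\tilde S\phi_i\tilde S^\dagger\big]_d=j_i,\qquad
L=\frac{v_f\nu^2}2\int\frac{d\Omega}{4\pi}\mathrm{Tr}\,[j_i\phi_i]. \tag{12}
$$

Replacing $2\tilde t$ by $\tilde S$ drops only the commutator of $\phi_i$ with $\mathcal K[\tilde t+\tilde t^\dagger]_d$, which is a scalar in each block.

Each block of $\phi_i$ must be a vector odd in $\hat p$, and so a combination of $\hat p$ and $\boldsymbol\sigma\times\hat p$. With $Q_i=\eta\sigma_i=\hat p_i+i(\boldsymbol\sigma\times\hat p)_i$ we write

$$
\phi_i=\mathrm{diag}\big(P_i(z),P_i(w)\big),\qquad P_i(y)=\tfrac12\big(yQ_i+y^*Q_i^\dagger\big), \tag{13}
$$

where $z$ and $w$ are complex numbers. The sums $Q_iQ_i^\dagger=Q_i^\dagger Q_i=3$ and $Q_iQ_i=-1$ show that $P_i(y)P_i(y)=(\mathrm{Re}\,y)^2+2(\mathrm{Im}\,y)^2\equiv(y,y)$ is a scalar. Together with $\|R\|=\|R'\|$ this gives

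$$
\frac12\int\frac{d\Omega}{4\pi}\mathrm{Tr}\,[\phi_i\mathcal L\phi_i]=\frac12\sum_i\big\|[\tilde S,\phi_i]\big\|^2 . \tag{14}
$$

The right side is strictly positive for $\phi\neq0$. If it vanished, the two blocks of $\phi_3$ would commute with the non-zero compact operators $RR^\dagger$ and $\eta R^\dagger R\eta$. But a non-zero block has no eigenfunctions. Equation (12) therefore has a unique solution of the form (13).

The step that makes the problem soluble is the elimination of $S$ and $D$. Because $S$ commutes with the spin, $SQ_iS^\dagger=WQ_i$. From Eq. (6), $D=1+aR$ and $DW=1+R/a$. Thus

$$
\begin{aligned}
DSQ_iS^\dagger D^\dagger&=Q_i+RQ_i/a+a^*Q_iR^\dagger+(a^*/a)\,RQ_iR^\dagger,\\
DD^\dagger+RR^\dagger&=1+aR+a^*R^\dagger+(1+|a|^2)RR^\dagger .
\end{aligned}
$$

Using also $\eta P_i(w)\eta=P_i(w^*)$, the particle block of $\mathcal L\phi_i$ becomes

$$
P_i\Big(\big[(a-a^{-1})\langle R\rangle+(1+|a|^2)\|R\|^2\big]z\Big)-\mathcal K\big[R\,P_i(a^*z/a+w^*)\,R^\dagger\big]. \tag{15}
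$$

Define the two rates

$$
\Gamma_\pm=\Big\langle\frac{s^2(c^2\pm|g|^2s^2)}{|c^2+g^2s^2|^2}\Big\rangle , \tag{16}
$$

for which $gI=k\nu\Gamma_++ih\mu\Gamma_-$ and $\|R\|^2=|f|^2\Gamma_+$. We have $a-a^{-1}=-2/f$ and $(1+|a|^2)|f|^2=2k(k-\nu)$. The square bracket in the first term of Eq. (15) is therefore $2\Gamma_+\lambda$, with $\lambda=k^2+ih\mu\,\Gamma_-/\Gamma_+$.

The second term depends on the scatterers through two further numbers,

$$
\alpha=\langle Q_i^\dagger RQ_iR^\dagger\rangle/\|R\|^2,\qquad \beta=\langle Q_iRQ_iR^\dagger\rangle/\|R\|^2 . \tag{17}
$$

By symmetry $\mathcal K[RP_i(y)R^\dagger]=\|R\|^2P_i(My)$ for some real-linear map $M$. Taking the trace with $Q_i^\dagger$ gives $3My-(My)^*=\alpha y+\beta^*y^*$, so

$$
My=\tfrac18\big[(3\alpha+\beta)\,y+(\alpha+3\beta)^*\,y^*\big]. \tag{18}
$$

The hole block follows by exchanging $S\leftrightarrow S^\dagger$ and $z\leftrightarrow w$. Time reversal, regarded as a transposition, fixes $S$, reverses $\hat p$ and $\boldsymbol\sigma$, and reverses the order of products. Followed by conjugation with $\eta$, it maps $W\to W'$ and $Q_i\to-Q_i$. Applied to Eq. (17), it shows that the map $M'$ for holes is Eq. (18) with $\alpha\to\alpha^*$.

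After absorbing a factor $\Gamma_+$ into $z$ and $w$, the transport problem is

$$
\begin{aligned}
2\lambda z-M(\zeta^2z+|\zeta|^2w^*)&=1,\\
2\lambda w-M'(\zeta^2w+|\zeta|^2z^*)&=-1,
\end{aligned}
\qquad\qquad L=\frac{v_f\nu^2}{\Gamma_+}\,\mathrm{Re}(z-w). \tag{19}
$$

In the normal state $\zeta=0$ and $L=\ell$. For $\mu=0$, which is the clean limit above the gap, the solution is $z=-w=1/2k^2$. Then $L=v_f/g^2I$ for every scatterer.

For spherical centres all the coefficients are sums over the phase shifts $\delta_l$. The helicity exchanges the two orbital states $l=j-1$ and $l=j$ of total angular momentum $j-\frac12$. On these states $W=e^{2i\psi_j}$ and $e^{-2i\psi_j}$, respectively, where $\psi_j=\delta_{j-1}-\delta_j$ and $j\geq1$. Each eigenvalue has multiplicity $2j$. Let $R_j^\pm$ be Eq. (6) evaluated at $\pm\psi_j$.

The spin trace of $R\eta$ is a rotationally invariant orbital operator of odd parity, so it vanishes. Hence $\sigma_iR\eta\sigma_i=-R\eta$, and

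$$
\beta=-\langle R\eta R^\dagger\eta\rangle/\|R\|^2=\Gamma_-/\Gamma_+ .
$$

For $\alpha$ we use $\alpha\|R\|^2=\langle\sigma_i\,\eta R\eta\,\sigma_iR^\dagger\rangle$. At fixed $l$, the summed squares of the matrix elements of $\boldsymbol\sigma$ are $2(l+1)(2l+3)/(2l+1)$ within the multiplet $l+\frac12$, $2l(2l-1)/(2l+1)$ within $l-\frac12$, and $8l(l+1)/(2l+1)$ between the two. This gives

$$
\begin{aligned}
\alpha\sum_jj\big(|R_j^+|^2+|R_j^-|^2\big)=\sum_jj\Big[&\frac{2j+1}{2j-1}R_j^-R_j^{+*}+\frac{2j-1}{2j+1}R_j^+R_j^{-*}\\
&+\frac{4(j+1)}{2j+1}\big(R_{j+1}^-R_j^{-*}+R_j^+R_{j+1}^{+*}\big)\Big],
\end{aligned}\tag{20}
$$

with both sums averaged over the ensemble.

To solve Eq. (19) for real $\beta$, put $\alpha=\alpha_1+i\alpha_2$, $q_1=(\alpha_1+\beta)/2$ and $q_2=(\alpha_1-\beta)/4$. Let $z_\pm=(z\pm w)/2$, $Y=\mathrm{Im}(\zeta z_-)$ and $V=\mathrm{Re}(\zeta z_+)$. The arguments of $M$ and $M'$ are $2\zeta(V\pm iY)$, and the difference and sum of the two equations are

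$$
\begin{aligned}
\lambda z_-&=\tfrac12+(q_1\mu+iq_2h)\,Y+\tfrac14\alpha_2(2\mu+ih)\,V,\\
\lambda z_+&=(q_1h-iq_2\mu)\,V-\tfrac14\alpha_2(2h-i\mu)\,Y .
\end{aligned}\tag{21}
$$

For spheres $\lambda=k^2+i\beta h\mu$. Multiplying the second line by $\zeta/\lambda$ and taking the real part gives $V$ in terms of $Y$. Substitution in the first line then replaces $q_1$ by the number $q$ below, and $q_2$ by $(q-\beta)/2$. Solving the remaining two real equations, we obtain

$$
L(\varepsilon)=\frac{v_f\nu^2}{\Gamma_+\Lambda},\qquad
\Lambda=k^2+q\mu^2+\frac{(q+\beta)^2h^2\mu^2}{2k^2-(q-\beta)h^2}, \tag{22}
$$

$$
q=q_1-\frac{\alpha_2^2}{8}\;\frac{k^2(2h^2-\mu^2)-3\beta h^2\mu^2}{k^2(k^2-q_1h^2+q_2\mu^2)+\beta(\beta+q_1+q_2)h^2\mu^2}.
$$

The denominators are pivots of a system with positive definite symmetric part, by Eq. (14), and cannot vanish. Equations (7), (11) and (22) give $\kappa(T)$ for any phase shifts, at any temperature and mean free path.

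We now take $T\to0$ in the gapless state, again for centres of arbitrary shape. The root of Eq. (9) is simple, so $L$ is continuous at $\varepsilon=0$ and $\kappa_0/\kappa_n=L(0)/\ell$. At this energy $h=0$, $\lambda=1$, $\Gamma_+=I$ and $\mu^2=1-\nu^2$.

Since $a$ is imaginary, $R^\dagger=-\eta R\eta$. Both $R\eta$ and $R^\dagger\eta$ are then anti-Hermitian, so $\beta\propto\langle\sigma_iR\eta\sigma_iR^\dagger\eta\rangle$ is real. It follows that $M'(y^*)=(My)^*$, and Eq. (19) is solved by $z=-w^*=y/2$, where

$$
y+\mu^2My=1,\qquad L(0)=\frac{v_f\nu^2}{I\Lambda},\qquad \frac1\Lambda=\mathrm{Re}\,y . \tag{23}
$$

Eliminating $I$ by Eq. (9) gives the equality in Eq. (1). Explicitly,

$$
\Lambda=1+q_1\mu^2+\frac{\alpha_2^2\mu^4}{8(1+q_2\mu^2)} . \tag{24}
$$

The bounds hold because $M$ is a contraction in the scalar product $(\cdot,\cdot)$. By the Schwarz inequality,

$$
\|R\|^2\,\big|(y',My)\big|=\big|\langle P_i(y')RP_i(y)R^\dagger\rangle\big|\le\|R\|^2\sqrt{(y',y')(y,y)} .
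$$

Equation (23) then implies $(y-1,y-1)\le\mu^4(y,y)$, and so $(1-\mu^4)(\mathrm{Re}\,y)^2-2\,\mathrm{Re}\,y+1\le0$. This is $1-\mu^2\le\Lambda\le1+\mu^2$, which completes Eq. (1). Equation (8) gives $I\le v_f/\ell\nu^2$, and the lower bound in Eq. (2) follows.

For the upper bound, note that $|q_2|\le1$ because $M$ is a contraction, so $\Lambda\ge1+q_1\mu^2$. Evaluating Eq. (14) at $\phi_i=j_i$ gives

$$
8I(1+q_1\mu^2)=\sum_i\big\|[\tilde S,j_i]\big\|^2=\sum_i\big\|\{m(U),j_i\}\big\|^2, \tag{25}
$$

since $j_i$ anticommutes with $X$. The operator $U^2-1$ is compact, so $U$ has a basis of eigenvectors. Between eigenvalues $u$ and $v$, the squared matrix element of $j_i$ enters Eq. (25) with the factor

$$
|m(u)+m(v)|^2=\frac{\nu^2|u+v|^2+\mu^2|1+uv|^2}{(1+\mu\,\mathrm{Im}\,u)(1+\mu\,\mathrm{Im}\,v)} .
$$

Now $\tau_3$ commutes with $j_i$ and anticommutes with $U$, so the pairs $(u,v)$ and $(-u,-v)$ have equal weight. The mean of their two inverse denominators is at least the geometric mean, which is at least 1. Therefore Eq. (25) is not less than

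$$
\sum_i\Big(\nu^2\|\{U,j_i\}\|^2+\mu^2\|j_i+Uj_iU\|^2\Big)=2\sum_i\Big(\nu^2\|[S,\hat p_i]\|^2+\mu^2\|[S,\hat p_i\eta]\|^2\Big).
$$

The two commutators weight the differential cross-section with $2(1-x)$ and $2(1-x^2)$, respectively. The expression thus equals $8(v_f/\ell)(\nu^2+\rho\mu^2)$, which proves the upper bound in Eq. (2).

This bound is attained in the Born limit for any differential cross-section. There $\mathrm{Im}\,u\to0$, and $R$ is proportional to a Hermitian operator, so $\alpha_2\to0$. To see that the other bounds are sharp, take $\delta_l=(-1)^l\delta/2$ for $l<l_0$ and zero otherwise, and let $l_0\to\infty$, adjusting $n_s$ to keep $\nu$ fixed. For $\delta=\pi/2$, Eq. (20) gives $\alpha\to3$, while $\beta\to-1$ and $I\to v_f/\ell\nu^2$. Then $\Lambda\to2-\nu^2$ and the lower bound in Eq. (2) is reached. For $\delta\to0$ we find $\alpha\to-3$, $\beta\to1$ and $\Lambda\to\nu^2$.

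For s-wave scattering only $\psi_1=\delta_0$ is non-zero. At $\varepsilon=0$, Eq. (20) gives $q_1=-\beta/3$, $q_2=-2\beta/3$ and $\alpha_2^2=\frac{16}9(1-\beta^2)$, so that

$$
\frac{\kappa_0}{\kappa_n}=\frac{\nu^2(1-\mu^2\sin^2\delta_0)}{\Lambda},\qquad
\Lambda=\frac{1-\beta\mu^2+\frac29\mu^4}{1-\frac23\beta\mu^2},\qquad
\beta=\frac{1-\nu^2\tan^2\delta_0}{1+\nu^2\tan^2\delta_0}. \tag{26}
$$

Without vertex corrections $\phi_i=j_i/4\gamma$ with $\gamma=I/2$, which amounts to $\Lambda=1$. The Born and unitary limits of $\kappa_0/\kappa_n$ would then be $\nu^2$ and $\nu^4$. The correct values are $3\nu^2/(2+\nu^2)$ and $3\nu^4/(4-\nu^2)$. In the BW phase the vertex corrections thus raise $\kappa_0$ by up to 50% for weak scattering and lower it by up to 25% for strong scattering.

A model closer to aerogel is a set of hard spheres of radius $r_0$ with $k_fr_0\gg1$. Debye's asymptotic phase shifts give $\cos\psi_j\to j/k_fr_0$ for $j<k_fr_0$, and $\psi_j\to0$ beyond. With the weight $j\,dj$, the quantity $s^2$ is uniformly distributed on $[0,1]$. Neighbouring $R_j^\pm$ become equal, so Eq. (20) gives $\alpha=2-\beta$, and $q=1$. No scattering parameter other than $\ell$ remains:

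$$
I=\frac{2v_f}{\ell}\,\frac{f^2-2\ln g}{f^4},\qquad
\Lambda=k^2+\mu^2+\frac{(1+\beta)^2h^2\mu^2}{2+(1+\beta)h^2}. \tag{27}
$$

The rates $\Gamma_\pm$, and hence $\beta$, are read off from the real and imaginary parts of $gI$. Since $\langle\tan^2\psi\rangle$ diverges, this model is gapless at any concentration. At $T=0$,

$$
\frac{\Delta\ell}{v_f}=\frac{\ln\nu^{-2}-\mu^2}{|\mu|^3},\qquad
\frac{\kappa_0}{\kappa_n}=\frac{\nu^2\mu^4}{2(2-\nu^2)(\ln\nu^{-2}-\mu^2)} . \tag{28}
$$

Here $\Lambda=2-\nu^2$, so large spheres give the smallest residual conductivity compatible with given $\Delta$ and $\nu$. The last term of Eq. (10) becomes $(v_f/3\Delta\ell)(\chi_0+\cot\chi_0+2\cot^3\chi_0\ln\nu)$.

The models differ considerably at experimental mean free paths. Reference [1] quotes $\xi_0/\ell=0.16$ for 98% aerogel at 10 bar, where $\xi_0=v_f/2\pi T_{c0}$. Substituting in Eqs. (9), (10), (26) and (28), we find that Born scattering leaves a gap, so $\kappa_0=0$. Unitary s-wave scattering gives $\nu\simeq0.62$ and $\kappa_0/\kappa_n\simeq0.12$. Large spheres give $\nu\simeq0.45$ and $\kappa_0/\kappa_n\simeq0.05$.

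A linear term at low temperature has been observed in both the thermal conductivity [15] and the specific heat [16]. We have not fitted these data, and our solution does not cover the ABM phase. Since the specific heat measures $\nu$, measurements of both quantities on one sample would test the lower bound in Eq. (2) with no adjustable parameter. A smaller conductivity could not be explained by any choice of phase shifts or scatterer shapes. It would point to inhomogeneity of the aerogel, magnetic scattering, or an order parameter other than BW.
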